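# The complete hydrodynamic spectrum of a degenerate Bose gas in an isotropic trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the collision-dominated oscillations of a Bose gas in an isotropic parabolic trap at all temperatures $T\ge T_{BEC}$. The vector equation of Griffin, Wu and Stringari is reduced exactly to one radial equation for the divergence of the velocity. For each angular momentum $\ell\ge1$ there is a ladder of sound modes above the surface mode and a ladder of internal waves below it, and we prove that there is no continuous spectrum. On cooling, every sound frequency except that of the breathing mode strictly decreases, and every internal-wave frequency strictly increases. We also give bounds on these shifts that are uniform in the quantum numbers, the first quantum correction to every frequency in closed form, and the limiting shift of the high overtones at arbitrary degeneracy.

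---

A trapped gas whose atoms collide many times per trap period oscillates as a fluid in local equilibrium. For a Bose gas above the transition, Griffin, Wu and Stringari [1] obtained a closed equation for the velocity field in this regime and found exact solutions of constant divergence. In an isotropic trap of frequency $\omega_0$ these are the surface modes at $\sqrt\ell\,\omega_0$ and the breathing mode at $2\omega_0$, none of which is sensitive to quantum statistics. They expected the remaining modes to stay close to their classical limit. Hydrodynamic shape oscillations of thermal clouds have since been measured [2], and nearly isotropic traps have been built [3].

The remaining modes are well understood in the classical limit. There Bruun and Clark [4] found the spectrum of the isotropic trap, including a branch of internal waves, and Csordás and Graham [5] treated arbitrary anisotropy. Ref. [5] also gives a Hermitian formulation valid at all $T\ge T_{BEC}$. At finite degeneracy, the frequencies that depend on statistics have been computed numerically [5,6] or estimated variationally [7]. We know of no exact result for them. Hermiticity also leaves open whether the normal modes are complete, since it does not exclude a continuous spectrum.

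In this letter we classify all modes of the isotropic trap at every $T\ge T_{BEC}$ and prove that they are complete. We then determine the direction in which each frequency moves with temperature. It follows that the frequencies found in Ref. [1] are the only nonzero ones that stay fixed. We also bound the shifts and evaluate them in two limits.

As in Ref. [1], we neglect mean fields and dissipation. Our results are exact properties of the resulting equation. They apply to a real cloud when the mean free path is short compared with the wavelength, a condition that eventually fails for high overtones and in the outer part of the cloud [8].

We measure time in units of $1/\omega_0$ and length in units of $(k_BT/m\omega_0^2)^{1/2}$. Let $z$ be the fugacity at the trap center, $u=r^2/2$ and $y=ze^{-u}$. The equilibrium pressure and density are proportional to the Bose functions $P=g_{5/2}(y)$ and $\rho=g_{3/2}(y)$, and $dP/du=-\rho$. At fixed particle number $g_3(z)=\zeta(3)(T_{BEC}/T)^3$, so cooling raises $z$ from 0 to 1. We define

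$$
R=\frac{P}{\rho},\qquad b=\frac{dR}{du},\qquad B=\frac23+\gamma b,\qquad \gamma=\frac53 . \tag{1}
$$

By $z=0$ we mean the classical limit, where $P/z=\rho/z=e^{-u}$ and $R=1$. For a velocity ${\bf v}e^{-i\omega t}$ with $\lambda=\omega^2$, the equation of Ref. [1] is

$$
\lambda{\bf v}=A{\bf v}\equiv-\gamma R\nabla\theta+\nabla\phi+\tfrac23\theta\,{\bf r}=\nabla\chi+B\theta\,{\bf r}, \tag{2}
$$

where $\theta=\nabla\cdot{\bf v}$, $\phi={\bf r}\cdot{\bf v}$ and $\chi=\phi-\gamma R\theta$.

We need one property of the Bose functions, which follows from an induction of the kind introduced by Kaluza [9]. Write $1-R=\sum_{k\ge1}c_ky^k$ and $a_j=(j+1)^{-3/2}$. Multiplying by $g_{3/2}(y)/y$ and comparing coefficients gives

$$
\sum_{k=1}^{j}c_k\frac{a_{j-k}}{a_j}=\frac{j}{j+1}. \tag{3}
$$

Thus $c_1=2^{-5/2}$. When $j$ is raised by one, the right side increases and each ratio $a_{j-k}/a_j$ decreases. Hence $c_{j+1}>0$ if $c_1,\dots,c_j>0$. All $c_k$ are therefore positive, and $c_k\le a_k$, so the series converges for $y<1$. Since $d/du=-y\,d/dy$,

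$$
0<1-R<b<-\frac{db}{du}. \tag{4}
$$

We also have $R\ge\zeta(5/2)/\zeta(3/2)$ and $b=Pg_{1/2}(y)/\rho^2-1$. The estimate $g_{1/2}(e^{-u})\le(\pi/u)^{1/2}$ then shows that $b\le C/r$, even at $z=1$. Here and below $C$ denotes a constant.

Using $d\rho/du=-(1+B)\rho/\gamma R$, an integration by parts gives

$$
\int d^3r\,\rho\,{\bf v}^*\!\cdot A{\bf v}=\int d^3r\,\frac{\rho}{\gamma R}\left(|\chi|^2+B|\phi|^2\right). \tag{5}
$$

We admit the fields of finite energy, meaning that ${\bf v}$, $\theta$ and $\phi$ are square integrable with weight $\rho$. On these the form (5) is closed, and smooth fields of compact support are dense. The form therefore defines $A$ as a nonnegative self-adjoint operator. Its zero modes have $\theta=\phi=0$ and are the toroidal flows $f(r)\,{\bf r}\times\nabla Y_{\ell m}$. The other fields split into sectors in which $\theta$, $\phi$ and $\chi$ are radial functions times $Y_{\ell m}$. We use the same letters for the radial functions.

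For $\lambda>0$ the tangential part of (2) is $\lambda{\bf v}_\perp=\nabla_\perp\chi$. With $D=r\,d/dr$ and $L=\ell(\ell+1)$, the radial part and the definition of $\theta$ become

$$
(\lambda-D)\phi=\tfrac23r^2\theta-\gamma RD\theta,\qquad (D+1)\phi=r^2\theta+\frac{L}{\lambda}(\phi-\gamma R\theta). \tag{6}
$$

Their sum is

$$
\frac{(\lambda-\ell)(\lambda+\ell+1)}{\lambda}\,\phi=\gamma\left[\left(r^2-\frac{LR}{\lambda}\right)\theta-RD\theta\right]. \tag{7}
$$

The coefficient of $\phi$ is independent of $r$ because the trap is parabolic. Pekeris [10] exploited the same feature for a homogeneous star, where gravity is also linear in $r$. We apply $\lambda-D$ to (7), using the first of Eqs. (6) and $DR=br^2$. This gives

$$
\gamma R(D^2+D-L)\theta+\gamma(b-1)r^2D\theta+(\lambda-4+LB/\lambda)\,r^2\theta=0,
$$

or, with the factor $Y_{\ell m}$ restored,

$$
-\frac{\gamma}{P}\nabla\cdot(PR\,\nabla\theta)+4\theta=\left(\lambda+\frac{LB}{\lambda}\right)\theta . \tag{8}
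$$

All our results follow from this scalar equation.

The origin is a regular singular point of (8) with exponents $\ell$ and $-\ell-1$. This remains true at $z=1$, where $R$ and $rB$ are still analytic in the radial variable $r$. At large $r$ the coefficients differ from their classical values by exponentially small terms. As for Kummer's equation, one solution therefore behaves like a power of $r$, as does its derivative, and the other like $e^u$ times a power.

Finite energy selects $r^\ell$ at the origin and power behavior at infinity. (For $\ell=0$, $\theta\sim1/r$ is excluded because (7) then gives $v\sim1/r^2$.) Conversely, if $\lambda\ne\ell$, such a solution of (8) determines $\phi$ through (7), and ${\bf v}=(\nabla\chi+B\theta{\bf r})/\lambda$ is a mode of finite energy.

If $\lambda=\ell\ge1$, Eq. (7) forces $\theta\propto r^{-\ell-1}/P$, which is admissible only if $\theta=0$. Then (6) gives $\phi\propto r^\ell$, the surface mode of Ref. [1].

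To count the solutions of (8) we use its quadratic form,

$$
t_\lambda[\theta]=\int_0^\infty dr\,r^2P\left[\gamma R\left(\theta'^2+\frac{L\theta^2}{r^2}\right)-\left(\lambda-4+\frac{LB}{\lambda}\right)\theta^2\right], \tag{9}
$$

where a prime means $d/dr$. Since $Pe^u/z$ and $R$ are bounded above and below, the domain of $t_\lambda/z$ is the same Gaussian Sobolev space for all $z$. This space is compactly embedded in the space with norm $\int dr\,r^2e^{-u}\theta^2$. The singular part of $LB$ is dominated by the centrifugal term.

Let $\mu_n(\lambda,z)$, $n=0,1,\dots$, be the min-max values of $t_\lambda/z$ relative to this norm. By Sturm–Liouville theory [11] they are simple eigenvalues that tend to infinity with $n$, and the $n$th eigenfunction has $n$ nodes. The modes in which $\theta$ has $n$ nodes are thus given by the zeros of $\mu_n$ as a function of $\lambda$.

The form can be factorized. Put $\psi=Pr^{\ell+1}\theta$ and $W=(\ell+1)/r-r/R$, so that $\psi'=Pr^{\ell+1}(\theta'+W\theta)$. Direct differentiation gives

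$$
\gamma\left[PRr^2W^2-(PRr^2W)'\right]=\gamma LPR+\left[4-\ell-(\ell+1)B\right]Pr^2 .
$$

An integration by parts then turns (9) into

$$
t_\lambda=\int_0^\infty\frac{dr}{r^{2\ell}}\left[\frac{\gamma\psi'^2}{\rho}-\frac{F\psi^2}{P}\right],\qquad F=(\lambda-\ell)\left[1-\frac{(\ell+1)B}{\lambda}\right]. \tag{10}
$$

Let $\ell\ge1$. Equation (10) shows that $t_\ell>0$, so $\mu_n>0$ at $\lambda=\ell$. It also shows that $t_\lambda/|\lambda-\ell|$ strictly increases with $\lambda$ for $\lambda<\ell$ and strictly decreases for $\lambda>\ell$. The same is then true of $\mu_n/|\lambda-\ell|$. Finally, (9) shows that $\mu_n\to-\infty$ as $\lambda\to0$ or $\infty$. Each $\mu_n$ therefore has exactly two zeros $\lambda^\pm_{n\ell}$, and it is positive precisely between them. Since $\mu_n$ increases to infinity with $n$,

$$
0\leftarrow\cdots<\lambda^-_{1\ell}<\lambda^-_{0\ell}<\ell<\lambda^+_{0\ell}<\lambda^+_{1\ell}<\cdots\to\infty . \tag{11}
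$$

The argument is a version of Duffin's min-max theory of overdamped systems [12]. The upper ladder consists of sound modes and the lower ladder of internal waves, the $p$ and $g$ modes of stellar physics [13]. The surface mode separates them at every temperature.

For $\ell=0$, Eq. (8) is an ordinary Sturm–Liouville problem and only the upper ladder exists. It starts with the breathing mode, for which $\theta$ is constant and $\lambda^+_{00}=4$.

At $z=0$ the solutions are $\theta=r^\ell\mathcal L_n^{\ell+1/2}(u)$, with $\mathcal L$ a Laguerre polynomial, and

$$
\lambda+\frac{2L}{3\lambda}=4+\gamma(2n+\ell). \tag{12}
$$

This is the spectrum of Ref. [4], whose radial index is our $n+1$.

We next prove completeness. Fix a sector and suppose that some $\lambda>0$ belongs to the essential spectrum of $A$. By Weyl's criterion [11] there are normalized fields ${\bf v}_j$ tending weakly to zero such that ${\bf e}_j=(A-\lambda){\bf v}_j\to0$ in norm. By (5), $\theta_j$, $\phi_j$ and $\chi_j$ are bounded in norm, and they too tend weakly to zero.

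Since $Br$ is locally bounded, $\nabla\chi_j=\lambda{\bf v}_j+{\bf e}_j-B\theta_j{\bf r}$ is bounded in $L^2$ on every ball. Rellich's theorem then gives $\chi_j\to0$ in $L^2$ on every ball. The same holds for $\phi_j$. Indeed, on a spherical shell its radial derivative is bounded in terms of $\theta_j$ and ${\bf v}_j$, and near the origin $|\phi_j|\le r|{\bf v}_j|$. Hence it also holds for $\theta_j=(\phi_j-\chi_j)/\gamma R$. For any smooth radial cutoff $h\ge0$ we obtain

$$
\lambda\int h|{\bf v}_j|^2=-\int\chi_j\nabla\cdot(h{\bf v}_j^*)+\int h\left(B\theta_j\phi_j^*-{\bf e}_j\cdot{\bf v}_j^*\right)\to0 .
$$

The norm cannot escape to infinity either. The radial component of ${\bf v}_j$ is $\phi_j/r$. Its tangential component is $(\nabla_\perp\chi_j-{\bf e}_{j\perp})/\lambda$, where $\nabla_\perp$ contributes a factor $\sqrt L/r$. The norm of ${\bf v}_j$ outside a radius $r_0$ is therefore at most $C/r_0+o(1)$. This contradicts the normalization.

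The spectrum in each sector is thus countable. It follows that the two ladders, the surface modes and the toroidal flows form a complete orthogonal system for every $T\ge T_{BEC}$.

We now turn to the temperature dependence. On functions of $y$, the operator $z\,\partial/\partial z$ acts as $-d/du$. By (4), the coefficient of the gradient term in $t_\lambda/z$ obeys

$$
z\frac{\partial}{\partial z}\ln\frac{PR}{z}=\frac{1-R-b}{R}<0 . \tag{13}
$$

For the other coefficient, (4) gives $-db/du>1-R$ and $B+\gamma R>7/3$, so that

$$
\begin{aligned}
z\frac{\partial}{\partial z}\left[\left(\lambda-4+\frac{LB}{\lambda}\right)\frac Pz\right]
&=\frac Pz\left[\left(\lambda-4+\frac{LB}{\lambda}\right)\frac{1-R}{R}-\frac{\gamma L}{\lambda}\frac{db}{du}\right]\\
&\ge\frac Pz\,\frac{1-R}{R}\left(\lambda-4+\frac{7L}{3\lambda}\right).
\end{aligned}\tag{14}
$$

For $\ell\ge1$ the last factor is at least $2\sqrt{14/3}-4>0$. For $\ell=0$ it is positive when $\lambda>4$. In these cases $t_\lambda[\theta]/z$ strictly decreases with $z$ for every $\theta\neq0$, and so does $\mu_n(\lambda,z)$. The interval on which $\mu_n$ is positive therefore shrinks. This proves our main result: for $0\le z_1<z_2\le1$,

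$$
\begin{aligned}
\omega^+_{n\ell}(z_2)&<\omega^+_{n\ell}(z_1)\qquad\text{for all }(n,\ell)\ne(0,0),\\
\omega^-_{n\ell}(z_2)&>\omega^-_{n\ell}(z_1)\qquad\text{for all }n\ge0,\ \ell\ge1 .
\end{aligned}\tag{15}
$$

As the gas is cooled, both ladders move steadily toward the surface mode, and by (11) they never reach it. Physically, Bose statistics lowers the sound velocity $(\gamma R)^{1/2}$ and raises the buoyancy frequency $r(B/\gamma R)^{1/2}$.

The size of the shifts can be bounded for all modes at once. Let $\eta=z/g_{3/2}(z)$, and let $\beta$ be the value of $3B/2$ at the trap center. Then for all $n$ and $\ell$,

$$
\eta\le\frac{\lambda^+_{n\ell}(z)}{\lambda^+_{n\ell}(0)}\le1,\qquad 1\le\frac{\lambda^-_{n\ell}(z)}{\lambda^-_{n\ell}(0)}\le\frac{\beta}{\eta}. \tag{16}
$$

Two of these inequalities follow from (15). For the other two we insert $P\ge y$ and $\rho\le y/\eta$ in (10):

$$
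t_\lambda\ge\int_0^\infty\frac{dr}{r^{2\ell}\,y}\left(\gamma\eta\,\psi'^2-F_*\psi^2\right),\qquad F_*=\max\{0,\sup_rF\}.
$$

The admissible $\psi$ do not depend on $z$, because $Pe^u$ is bounded above and below and has bounded slope. The right side is therefore a multiple of a classical form of the type (10). Let $F_0(\lambda)$ be $F$ with $B=2/3$, and let $\lambda_c=\lambda^\pm_{n\ell}(0)$. Equation (12) says that $F_0(\lambda_c)=2\gamma(n+1)$. By min-max, $\mu_n$ can vanish only if $F_*\ge\eta F_0(\lambda_c)$.

On the upper ladder $F_*=F_0(\lambda)$. The ratio $F_0/\lambda$ increases where $\lambda>\ell$ and $F_0>0$. Since $\lambda\le\lambda_c$, we get $F_*\le(\lambda/\lambda_c)F_0(\lambda_c)$, and hence $\lambda\ge\eta\lambda_c$. On the lower ladder $\lambda F_*=\beta(\ell-\lambda)[\tfrac23(\ell+1)-\lambda/\beta]$. Either $\lambda<\beta\lambda_c$, or this expression is at most $\beta\lambda_cF_0(\lambda_c)$. In both cases $\lambda\le\beta\lambda_c/\eta$, which proves (16).

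At $T=2T_{BEC}$ one has $z\simeq0.147$, $\eta\simeq0.946$ and $\beta\simeq1.073$. For all $T\ge2T_{BEC}$, every sound frequency is therefore within 3% of its classical value and every internal-wave frequency within 7%. This confirms the expectation of Ref. [1] in that range. The bounds are not sharp, and the last one diverges as $z\to1$.

The leading quantum correction can be found exactly. To first order in $z$ we have $P/z=e^{-u}(1+c_1y)$, $PR/z=e^{-u}$ and $b=c_1y$. Evaluated on a classical eigenfunction, $t_\lambda/z$ changes by

$$
-\gamma c_1z\,(2n+\ell+L/\lambda)\int dr\,r^2e^{-2u}\theta^2 .
$$

Its derivative with respect to $\lambda$ is $\mp\lambda^{-1}(\lambda^+-\lambda^-)\int dr\,r^2e^{-u}\theta^2$, which is nonzero. The form is analytic in $z$ near $z=0$, so ordinary perturbation theory applies. With the integral [14]

$$
\int_0^\infty du\,u^\alpha e^{-2u}[\mathcal L_n^\alpha(u)]^2=\frac{\Gamma(2n+\alpha+1)}{2^{2n+\alpha+1}(n!)^2},
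$$

we find

$$
\lambda^\pm_{n\ell}(z)=\lambda^\pm\mp\frac{5z}{3}\,\frac{(2n+\ell)\lambda^\pm+L}{\lambda^+-\lambda^-}\,\frac{\Gamma(2n+\ell+\frac32)}{2^{2n+\ell+4}\,n!\,\Gamma(n+\ell+\frac32)}+O(z^2). \tag{17}
$$

Here $\lambda^\pm$ are the roots of (12), with $\lambda^-=0$ for $\ell=0$. The correction vanishes for the breathing mode, as it must. The first monopole overtone has $\omega^2=\frac{22}{3}-\frac{25}{192}z+O(z^2)$. For $n=0$ and $\ell=1$, the relative frequency shifts are $-0.0069z$ for the sound mode and $+0.046z$ for the internal wave.

The high overtones can be treated at any degeneracy. Fix $\ell$ and $z\le1$, and let $n\to\infty$. Then $\kappa=\lambda-4+2L/3\lambda$ tends to infinity on both ladders. The radial equation is

$$
(p\theta')'+p\left(q^2-\frac{L}{r^2}\right)\theta=0,\qquad p=PRr^2,\qquad q^2=\frac{\kappa+\gamma Lb/\lambda}{\gamma R}.
$$

We count the nodes in three intervals, separated by $r_1=\kappa^{-1/2}$ and $r_2=2(\ln\kappa)^{1/2}$.

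For $r<r_1$ we have $q^2\le C\kappa/r$. Sturm comparison with a Bessel equation gives $O(\kappa^{1/4})$ nodes, and $\int_0^{r_1}q\,dr=O(\kappa^{1/4})$ as well.

For $r_1<r<r_2$, the Prüfer angle defined by $\tan\Phi=q\theta/\theta'$ obeys

$$
\Phi'=q-\frac{L}{qr^2}\sin^2\Phi+\tfrac12(\ln pq)'\sin2\Phi .
$$

The second term integrates to $O(1)$. The third integrates to $O(\ln\kappa)$, since $r$, $P$, $R$ and $q$ are monotone and their logarithms change by $O(\ln\kappa)$. The number of nodes here is therefore $\pi^{-1}\int_{r_1}^{r_2}q\,dr+O(\ln\kappa)$.

For $r>r_2$, the coefficients of $t_\lambda/z$ equal their classical values up to factors $1+O(\kappa^{-2})$. By Sturm comparison, the number of nodes lies within $O(1)$ of the range spanned by the classical numbers for $\kappa-1$ and $\kappa+1$. The regular classical solution has $\kappa/2\gamma+O(1)$ nodes in all, and the two preceding estimates give the number of them below $r_2$.

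Adding the three contributions,

$$
n=\frac{\kappa}{2\gamma}+\frac1\pi\int_0^\infty dr\left(q-\sqrt{\kappa/\gamma}\right)+O(\kappa^{1/4}). \tag{18}
$$

Up to an integrable error $O(\sqrt b)$, $q$ equals $(\kappa/\gamma R)^{1/2}$ on the upper ladder and $(3B\kappa/2\gamma R)^{1/2}$ on the lower one. Up to $O(\kappa^{-1/2})$, $\sqrt\kappa$ equals $\omega$ on the upper ladder and $(2L/3)^{1/2}/\omega$ on the lower one. Solving (18) for $\sqrt\kappa$ and comparing with (12) gives

$$
\begin{aligned}
\omega^+_{n\ell}(z)-\omega^+_{n\ell}(0)&=-\frac1\pi\sqrt{\frac53}\int_0^\infty dr\left(\frac1{\sqrt R}-1\right)+O(n^{-1/4}),\\
\frac1{\omega^-_{n\ell}(z)}-\frac1{\omega^-_{n\ell}(0)}&=-\frac1\pi\sqrt{\frac5{2L}}\int_0^\infty dr\left(\sqrt{\frac{3B}{2R}}-1\right)+O(n^{-1/4}).
\end{aligned}\tag{19}
$$

Both integrals are finite at $T_{BEC}$. Bose statistics thus lowers all high sound overtones by the same frequency. It shortens the periods of all high internal overtones of given $\ell$ by the same amount. To first order in $z$, Eq. (19) agrees with the large-$n$ limit of (17).

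Many experiments use long cigar-shaped traps. The classification, the completeness and the monotonicity (15) also hold in the cylindrical limit of Ref. [7], for transverse modes with no axial dependence. Let $r$ be the distance from the axis and $m$ the azimuthal quantum number. In the derivation, $r^2dr$ becomes $r\,dr$, $D+1$ becomes $D$, both $\ell$ and $\ell+1$ become $|m|$, and the constant 4 becomes $10/3$. The weight in (10) is $r^{1-2|m|}$, and the zero modes are the axial flows and the axisymmetric azimuthal flows.

Only the sign of the last factor in (14), now $\lambda-\frac{10}3+7m^2/3\lambda$, needs a new check. It is positive for $|m|\ge2$, and for $m=0$ above the breathing mode. For $|m|=1$ it is positive outside $1\le\lambda\le7/3$. Neither ladder enters this interval, because $t_\lambda$ is concave in $\lambda$, $t_1>0$, and

$$
t_{7/3}=\tfrac37t_1+\tfrac47\gamma\int dr\,rPR\left(\theta'^2+\theta^2/r^2\right)>0 .
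$$

In summary, the hydrodynamics of a normal Bose gas in an isotropic parabolic trap is governed by the scalar equation (8). Its modes are complete down to $T_{BEC}$, and all frequencies except the surface and breathing frequencies move monotonically with temperature. Among the low modes evaluated above, the dipole internal wave is the most sensitive to degeneracy. Our argument does not cover traps of finite anisotropy, where separability is lost at finite degeneracy and avoided crossings occur [5]. Whether the modes remain complete in such traps is left open.

---

[1] A. Griffin, W.-C. Wu and S. Stringari, Phys. Rev. Lett. **78**, 1838 (1997).

[2] Ch. Buggle, P. Pedri, W. von Klitzing and J. T. M. Walraven, Phys. Rev. A **72**, 043610 (2005).

[3] D. S. Lobser, A. E. S. Barentine, E. A. Cornell and H. J. Lewandowski, Nature Phys. **11**, 1009 (2015).

[4] G. M. Bruun and C. W. Clark, Phys. Rev. Lett. **83**, 5415 (1999).

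[5] A. Csordás and R. Graham, Phys. Rev. A **64**, 013619 (2001); cond-mat/0012375.

[6] I. Boettcher, S. Floerchinger and C. Wetterich, J. Phys. B **44**, 235301 (2011); arXiv:1103.5342.

[7] T. Nikuni and A. Griffin, Phys. Rev. A **58**, 4044 (1998); cond-mat/9806112.

[8] G. M. Kavoulakis, C. J. Pethick and H. Smith, Phys. Rev. A **57**, 2938 (1998).

[9] Th. Kaluza, Math. Z. **28**, 161 (1928). See also Á. Baricz, J. Vesti and M. Vuorinen, arXiv:1010.5337.

[10] C. L. Pekeris, Astrophys. J. **88**, 189 (1938).

[11] G. Teschl, *Mathematical Methods in Quantum Mechanics*, 2nd ed. (AMS, Providence, 2014), Chaps. 4, 6 and 9.

[12] R. J. Duffin, J. Rational Mech. Anal. **4**, 221 (1955).

[13] T. G. Cowling, Mon. Not. R. Astron. Soc. **101**, 367 (1941). For rigorous results on bounded stars, see T. Makino, arXiv:1902.03675.

[14] I. S. Gradshteyn and I. M. Ryzhik, *Table of Integrals, Series, and Products*, formula 7.414.4.
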